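\documentclass[12pt]{article}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\F{\mathbb{F}}
\def\L{\mathcal{L}}
\def\R{\mathcal{R}}
\def\N{\mathcal{N}}
\def\C{\mathcal{C}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\title{Subsquares and row cycles of quadratic Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allsop determined which quadratic Latin squares have a subsquare of order two. We treat subsquares of all orders. We prove that every proper subsquare of a quadratic Latin square of prime order has order two or three, and we determine when order three occurs. We characterise the quadratic Latin squares with no proper subsquare for every prime order, and for all but finitely many prime power orders. We also show that Allsop's threshold on $d$, beyond which quadratic Latin squares of order $p^d$ have a row cycle of length $p$, is asymptotically within a factor of two of the best possible.
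\end{abstract}

\section{Introduction}\label{s:intro}

Throughout, $p$ is an odd prime and $q=p^d$. We write $\R_q$ and $\N_q$ for the sets of non-zero squares and non-squares in $\F_q$, and $\eta$ for the quadratic character, with $\eta(0)=0$. Whenever $ab$ and $(a-1)(b-1)$ lie in $\R_q$, the \emph{quadratic Latin square} $\L[a,b]$ is given by
\[
(\L[a,b])_{x,y}=\begin{cases}x+a(y-x)&\text{if }y-x\in\R_q,\\ x+b(y-x)&\text{otherwise.}\end{cases}
\]
A \emph{subsquare} is a submatrix that is a Latin square. It is \emph{proper} if its order is neither $1$ nor $q$, and is an \emph{intercalate} if its order is two. A Latin square is $N_2$ if it has no intercalate, and $N_\infty$ if it has no proper subsquare. Allsop and Wanless~\cite{AW2} completed the proof that $N_\infty$ squares exist for all orders other than $4$ and $6$.

Allsop~\cite[Theorem 1.1]{A1} showed that $\L[a,b]$ has an intercalate precisely when
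\begin{equation}\label{e:special}
b\in\{-a,\ 2-a,\ a/(2a-1)\},
\end{equation}
which forces $q\equiv1\bmod4$, or when
\begin{equation}\label{e:n2}
(2ab-a-b)(a+b)(a-1)\in\R_q\quad\text{and}\quad\{2(a+b-2)(a-1),\,2a(a+b)\}\subseteq\N_q.
\end{equation}
He deduced that $7q^2/32+O(q^{3/2})$ quadratic Latin squares of order $q$ are $N_2$, and he later counted the intercalates in the others~\cite{A2}. Less is known about larger subsquares. Dr\'apal and Wanless~\cite{DW} described the minimal subquasigroups, a subquasigroup being a subsquare whose sets of rows, columns and symbols coincide. The squares $\L[-1,2]$ of prime order $p\equiv1,3\bmod8$ are row-Hamiltonian~\cite{AW1}, and hence $N_\infty$. Our main result applies to all subsquares and all $a$ and $b$.

\begin{thm}\label{t:main}
No quadratic Latin square of order $q=p^d$ has a subsquare of order $m$ with $4\leq m<p/2$. In particular, every proper subsquare of a quadratic Latin square of prime order has order two or three.
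\end{thm}

\begin{thm}\label{t:three}
Let $p\geq5$. Then $\L[a,b]$ has a subsquare of order three if and only if, after possibly interchanging $a$ and $b$, both of the following hold:
\begin{enumerate}[(i)]
\item $b(2a-1)=a(2-a)$;
\item there are distinct $u_0,u_1,u_2\in\F_q$ with sum zero such that $(1-a)u_j-au_i$ lies outside $\N_q$ when $i\neq j$, and outside $\R_q$ when $i=j$.
\end{enumerate}
If $q\geq2^{20}$ then (i) implies (ii).
\end{thm}

With \eqref{e:special} and \eqref{e:n2}, these theorems determine the orders of the subsquares of every quadratic Latin square of prime order. For $d>1$, additive subgroups give further examples. Call a subset of $\F_q$ \emph{pure} if it does not meet both $\R_q$ and $\N_q$. Call a subsquare with rows $X$ and columns $Y$ \emph{monochromatic} if $Y-X$ is pure. Such a subsquare is isotopic to an elementary abelian $p$-group.

\begin{thm}\label{t:large}
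There is a constant $p_0$ with the following property. If $p\geq p_0$, $a\neq b$ and $\F_p(a,b)=\F_q$, then each proper subsquare $S$ of $\L[a,b]$ satisfies one of the following:
\begin{enumerate}[(i)]
\item $S$ has order two or three;
\item $S$ is monochromatic;
\item \eqref{e:special} holds and $S$ is the union of four monochromatic subsquares of half its order.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:ninf}
Let $q$ be a prime greater than $2^{20}$, or a sufficiently large odd prime power, and let $a\neq b$. Then $\L[a,b]$ has a proper subsquare if and only if one of the following holds:
\begin{enumerate}[(i)]
\item \eqref{e:special} or \eqref{e:n2};
\item $b(2a-1)=a(2-a)$ or $a(2b-1)=b(2-b)$;
\item $\F_p(a,b)\neq\F_q$;
\item some coset of $\F_p+a\F_p$ or of $\F_p+b\F_p$ is pure.
\end{enumerate}
The number of $N_\infty$ quadratic Latin squares of order $q$ is $7q^2/32+O(q^{3/2}+q^2(\log q)^2/p^2)$. There are none if $q\geq p^44^{p^2}$.
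\end{thm}

Conditions (iii) and (iv) never hold for prime $q$. For prime orders, and more generally when $\log q=o(p)$, the proportion of quadratic Latin squares that are $N_\infty$ therefore tends to $7/8$.

Our last result concerns \emph{row cycles}, which are the cycles of the permutations $r_{i,j}$ that carry row $i$ to row $j$. By~\cite[Theorem 1.2]{A1}, there is a function $f(p)\sim p\log16/\log p$ such that $\L[a,b]$ has a row cycle of length $p$ whenever $d\geq f(p)$ and $\{a,b\}\not\subseteq\F_p\cap\N_q$. The argument given there does not need the last hypothesis, and we show that $f$ has the optimal order of growth.

\begin{thm}\label{t:cycles}
If $q\geq p^216^p$ then every permutation $r_{i,j}$ of every quadratic Latin square of order $q$ has a cycle of length $p$. For every large prime $p$ there is some $d\geq p\log4/\log p-O(p^{3/4})$ and a square $\L[a,-a]$ of order $p^d$, with $a\notin\F_p$, that has no row cycle of length $p$.
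\end{thm}

After some background in \S\ref{s:back}, we prove Theorem~\ref{t:main} in \S\ref{s:small} by a polynomial method. Theorem~\ref{t:three} is proved in \S\ref{s:three}. In \S\ref{s:large} we use additive combinatorics to obtain Theorems~\ref{t:large} and~\ref{t:ninf}. We prove Theorem~\ref{t:cycles} in \S\ref{s:cycles}, and \S\ref{s:conc} records what remains open.

\section{Background}\label{s:back}

We view a Latin square as a set of (row, column, symbol) triples, and call rows, columns and symbols \emph{lines}. A proper subsquare has order at most $q/2$. Two subsquares that share a row and a column intersect in a subsquare. The square $\L[a,a]$ is isotopic to $(\F_q,+)$, so Theorems~\ref{t:main} and~\ref{t:three} are immediate for it. From now until \S\ref{s:cycles} we assume that $a\neq b$.

Every triple of $\L[a,b]$ lies on the \emph{red plane} $z=(1-a)x+ay$ or the \emph{blue plane} $z=(1-b)x+by$, and is called red or blue accordingly. Only the \emph{diagonal} triples $(t,t,t)$ have both colours. A red triple that is not diagonal is \emph{strictly red}, and similarly for blue. Put
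\[
\lambda=b/a,\qquad \mu=(1-b)/(1-a).
\]
Then $\lambda$, $\mu$ and $1$ are distinct, and $a=(1-\mu)/(\lambda-\mu)$, so $\F_p(\lambda,\mu)=\F_p(a,b)$.

We use three facts from~\cite{W}. Translations are automorphisms of $\L[a,b]$. Multiplication by a non-square is an isomorphism onto $\L[b,a]$, which lets us \emph{swap the colours}. Finally, every conjugate of $\L[a,b]$, obtained by permuting the three coordinates, is quadratic. Hence statements about rows apply also to columns and symbols, with $\lambda$ replaced by $\mu^{\pm1}$ or $(\lambda/\mu)^{\pm1}$.

If two rows $x,x'$ of a subsquare of order $m$ are entirely red, then summing their symbols gives $m(1-a)(x-x')=0$. So two parallel lines cannot be entirely of the same colour unless $p\mid m$.

The following is a standard consequence of the Weil bound~\cite[Exercise 5.64]{LN}.

\begin{lem}\label{l:weil}
Let $k\geq2$, let $c_1,\dots,c_k\in\F_q$ be distinct and let $\epsilon_1,\dots,\epsilon_k\in\{\pm1\}$. The number of $t\in\F_q$ with $\eta(t+c_i)=\epsilon_i$ for all $i$ differs from $q/2^k$ by at most $(k/2-1+2^{-k})q^{1/2}+k/2$. In particular, it is positive if $q\geq k^24^{k-1}$.
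\end{lem}

\section{Subsquares of order less than $p/2$}\label{s:small}

Throughout this section we suppose, for a contradiction, that $S$ is a subsquare of order $m$ with $4\leq m<p/2$. Let $X$, $Y$ and $Z$ be its rows, columns and symbols, and let $P_X$, $P_Y$ and $P_Z$ be the monic polynomials with these sets of simple roots. Polynomials are taken over the algebraic closure of $\F_q$.

Let $\Delta=\{t:(t,t,t)\in S\}$ and $\delta=|\Delta|$. A triple with two equal coordinates is diagonal, so $\Delta=X\cap Y=X\cap Z=Y\cap Z$. A line of $S$ is \emph{diagonal} if its index lies in $\Delta$, and \emph{ordinary} otherwise. The \emph{count} of a line is its number of strictly red triples in $S$. The count of row $x$ is denoted by $\rho(x)$.

\subsection{Two reductions}

\begin{lem}\label{l:order}
Each of $\lambda$, $\mu$ and $\lambda/\mu$ has multiplicative order at least $m$.
\end{lem}
\begin{proof}
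By conjugation it suffices to treat $\lambda$. Suppose that its order is $k<m$. If $k\mid N$ then every triple satisfies $(z-x)^N=a^N(y-x)^N$, so
\[
h_N(t)=\sum_{z\in Z}(z-t)^N-a^N\sum_{y\in Y}(y-t)^N
\]
vanishes on $X$. Thus $h_k=0$, and its coefficient of $t^k$ gives $a^k=1$.

Suppose that $Y\neq Z$. By Newton's identities there is a least $j\leq m$ for which the $j$-th power sums of $Y$ and $Z$ differ. Choose a multiple $N$ of $k$ with $j\leq N<j+k$. Since $N<p$, the polynomial $h_N$ is non-zero of degree $N-j<m$, which is impossible. So $Y=Z=\Delta=X$, and $S$ is a subquasigroup.

By~\cite[Proposition 3.4]{DW}, when $p>3$ every minimal non-trivial subquasigroup is a coset of an additive subgroup, unless $a^3=b^3=-1$. As $m<p$, the latter holds. Then $k=3$, contradicting $a^k=1$.
\end{proof}

\begin{lem}\label{l:diag}
If $\delta\geq2$ then every diagonal row has count $(m-1)/2$.
\end{lem}
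\begin{proof}
Translate a given element of $\Delta$ to $0$. Row $0$, column $0$ and symbol $0$ give bijections $Y\to Z\to X\to Y$. Each multiplies squares by one constant and non-squares by another of the same quadratic character. The pairs of constants are
\[
\{a,b\},\qquad\{1/(1-a),\,1/(1-b)\},\qquad\{(a-1)/a,\,(b-1)/b\}.
\]
The composite therefore multiplies squares by some $\nu$ and non-squares by $\nu^{-1}$, where $-\nu\in\{1,\lambda^{\pm1},\mu^{\pm1},(\lambda/\mu)^{\pm1}\}\subseteq\R_q$. By Lemma~\ref{l:order}, $\nu\neq1$.

If $q\equiv3\bmod4$ then the composite interchanges $Y\cap\R_q$ and $Y\cap\N_q$, as required. If $q\equiv1\bmod4$ then $\nu Y=Y$. Two elements of $\Delta$ would then give two affine maps preserving $Y$, with slope $\nu$ and different fixed points. So $Y$ would be preserved by a non-zero translation, contradicting $m<p$.
\end{proof}

\subsection{Curves through the red triples}

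For $x\in X$ let $R_x(T)=\prod(1-(y'-x)T)$, where $y'$ runs over the columns of the strictly red triples in row $x$. The other triples in this row are blue, so
\[
R_x(aT)\prod_{y\in Y}(1-b(y-x)T)=R_x(bT)\prod_{z\in Z}(1-(z-x)T).
\]
By Lemma~\ref{l:order}, $a^j\neq b^j$ for $0<j<m$. Comparing coefficients shows, by induction on $j<m$, that the coefficient of $T^j$ in $R_x$ equals $e_j(x)$ for a fixed polynomial $e_j$ of degree at most $j$. For $0\leq j<m$ define the following polynomials on the red plane:
\[
U_j=\sum_{i=0}^je_i(x)(y-x)^{j-i},\qquad G_j=U_j\prod_{x'\in X:\ \rho(x')>j}(x-x').
\]
Thus $\deg G_j=j+|\{x\in X:\rho(x)>j\}|$. Fix $x\in X$. If $\rho(x)>j$ then $G_j(x,y)$ is identically zero. Otherwise it is a non-zero constant multiple of
\begin{equation}\label{e:restrict}
U_j(x,y)=(y-x)^{j-\rho(x)}\prod(y-y'),
\end{equation}
with $y'$ as above. So $G_j$ vanishes at every strictly red triple of $S$, and
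\begin{equation}\label{e:eval}
\text{for }t\in X,\quad G_j(t,t)\neq0\iff\rho(t)=j.
\end{equation}

Let $n$ be the least degree of a non-zero polynomial on the red plane that vanishes at every strictly red triple of $S$. Let $W$ be the space of all such polynomials of degree at most $n$. One of the colours has at most $m^2/2<\binom{m+1}{2}$ strict triples, so we can arrange that $n<m$ by swapping colours.

\begin{lem}\label{l:basis}
Suppose that $n<m$, and let $J=\{j:\deg G_j=n\}$. Then $\{G_j:j\in J\}$ is a basis of $W$, and every $j\in J$ is the count of some row.
\end{lem}
\begin{proof}
Each $U_j$ has total degree $j$ and is monic of degree $j$ in $y$. So any $V\in W$ is uniquely $\sum_{j\leq n}f_j(x)U_j$ with $\deg f_j\leq n-j$. On row $x$, the terms with $j\geq\rho(x)$ vanish at all $\rho(x)$ strictly red triples. The sum of the remaining terms has degree less than $\rho(x)$ in $y$, so $f_j(x)=0$ for $j<\rho(x)$. Hence $G_j$ divides $f_jU_j$, and the first claim follows from the minimality of $n$. If no row has count $j$, then either $\deg G_{j-1}<\deg G_j$, or $j=0$ and $\deg G_j=m$. In both cases $j\notin J$.
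\end{proof}

Columns and symbols give two further bases $\{G'_j\}$ and $\{G''_j\}$ of the same space $W$. Our proof compares these three bases. Define linear maps $\Theta$ and $\Theta'$ on $W$ by
\[
\Theta G_j=b^m\lambda^{-j}G_j,\qquad\Theta'G'_j=(1-b)^m\mu^{-j}G'_j.
\]
Any two of $x,y,z$ are coordinates on the red plane. Let $V^{xy}$, $V^{xz}$ and $V^{yz}$ be the expressions for $V$ as a polynomial in the indicated pair. We now evaluate these expressions on the \emph{blue} plane.

\begin{lem}\label{l:identity}
If $n<m$ then, for every $V\in W$, the following holds identically on the blue plane:
\begin{equation}\label{e:identity}
V^{xy}P_Z(z)=(\Theta V)^{xz}P_Y(y)+(\Theta'V)^{yz}P_X(x).
\end{equation}
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{e:cong}
G_j^{xy}P_Z(z)\equiv b^m\lambda^{-j}G_j^{xz}P_Y(y)\pmod{P_X(x)}.
\end{equation}
Fix $x\in X$ and write $y=x+s$, $z=x+bs$ and $r=\rho(x)$. If $r>j$ then both sides vanish. Otherwise let $g(s)=\prod(s-(y'-x))$, with $y'$ as in \eqref{e:restrict}. Up to a common constant, $G_j^{xy}=s^{j-r}g(s)$ and $G_j^{xz}=(\lambda s)^{j-r}g(\lambda s)$. Matching columns with symbols along row $x$ gives $P_Z(z)/P_Y(y)=a^rb^{m-r}g(\lambda s)/g(s)$. This proves \eqref{e:cong}.

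By \eqref{e:cong} and its analogue for columns, the difference between the two sides of \eqref{e:identity} is divisible by $P_X(x)P_Y(y)$. Its degree is less than $2m$, so it is zero.
\end{proof}

We examine \eqref{e:identity} first at infinity, using the Wronskian argument familiar from the Mason--Stothers theorem, and then on the diagonal.

\begin{lem}\label{l:wronski}
Let $x,y,z$ be pairwise independent linear forms in two variables. Let $N<M$ and $M+N<p$. Suppose that $Ax^M+By^M+Cz^M=0$ for forms $A,B,C$ of degree $N$, not all zero. Then $2N\geq M-1$. If equality holds then $(A,B,C)$ is unique up to a scalar, and $C$ is squarefree and coprime to $xyz$.
\end{lem}
\begin{proof}
Since $N<M$, any two of the three terms are linearly independent. Their Jacobian is non-zero because $M+N<p$, and up to sign it does not depend on the pair chosen. It has degree $2(M+N-1)$ and is divisible by $(xyz)^{M-1}$, which gives the inequality.

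In the case of equality, the Jacobian is a constant multiple of $(xyz)^{M-1}$. If $x$, $y$ or $z$ divided $C$ then its $M$-th power would divide the Jacobian. Any repeated factor of $C$ would also divide the Jacobian. So $C$ is as claimed. Two independent solutions would have a non-zero linear combination with $z\mid C$, which proves uniqueness.
\end{proof}

\begin{lem}\label{l:half}
For either choice of colours, $n\geq m/2$.
\end{lem}
\begin{proof}
Suppose that $2n\leq m-1$. Each non-zero $V\in W$ has degree exactly $n$, so it is determined by its leading form $\bar V$. Apply Lemma~\ref{l:wronski} to the leading forms in \eqref{e:identity}. We find that $2n=m-1$, that $\dim W=1$, and that $\bar V^{xy}(1,y)$ has $n\geq2$ distinct roots. In particular $\Theta$ and $\Theta'$ are non-zero scalars.

The map $(x,y,z)\mapsto(x,-z/b,-by)$ preserves the blue plane. So the uniqueness in Lemma~\ref{l:wronski} shows that $\bar V^{xy}(x,y)$ is proportional to
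\[
\bar V^{xz}(x,-by)=\bar V^{xy}\bigl(x,-\lambda y-(1-a)x/a\bigr).
\]
Hence an affine map of slope $-\lambda\neq1$ permutes the $n$ roots. It moves at least one of them, so $-\lambda$ has order at most $n$. Then $\lambda$ has order at most $2n<m$, contradicting Lemma~\ref{l:order}.
\end{proof}

If every row has count at most $j<m$ then $n\leq j$. So Lemmas~\ref{l:diag} and~\ref{l:half} imply that $\delta<m$. Let $Q_X$, $Q_Y$ and $Q_Z$ be obtained from $P_X$, $P_Y$ and $P_Z$ by removing the roots in $\Delta$. They are pairwise coprime of degree $m-\delta$. The map
\[
t\mapsto(Q_X(t):Q_Y(t):Q_Z(t))
\]
sends the projective line onto an irreducible plane curve $\C$. Let $k$ be the degree of $\C$ and $c$ the degree of the map, so that $kc=m-\delta$. Neither conjugation nor swapping colours changes $k$ or $c$.

\begin{lem}\label{l:classes}
Suppose that $n<m$.
\begin{enumerate}[(i)]
\item On the ordinary rows, $\lambda^{\rho(x)}$ takes exactly $k$ values, each exactly $c$ times. Each of these values is $\lambda^j$ for some $j\in J$.
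\item If $k\geq2$ then no $j\in J$ is the count of both an ordinary row and a diagonal row.
\end{enumerate}
\end{lem}
\begin{proof}
On the diagonal, $V^{xy}$, $V^{xz}$ and $V^{yz}$ agree. By \eqref{e:identity}, evaluation at $(t,t,t)$ therefore annihilates the image of $P_Z(t)-P_Y(t)\Theta-P_X(t)\Theta'$. By \eqref{e:eval} and Lemma~\ref{l:basis}, this evaluation is a non-zero functional on $W$ for all but finitely many $t$. Hence
\[
F(u_1,u_2,u_3)=\det(u_3-u_2\Theta-u_1\Theta')
\]
vanishes on $\C$. By Lemma~\ref{l:order}, $F(0,u_2,u_3)=\prod_{j\in J}(u_3-b^m\lambda^{-j}u_2)$ is squarefree. So $\C$ meets the line $u_1=0$ transversally in $k$ smooth points. As $Q_X$ is squarefree, each of them is the image of exactly $c$ ordinary rows. An ordinary row $x$ has $P_Z(x)/P_Y(x)=b^m\lambda^{-\rho(x)}$, which proves (i).

Suppose that $t\in\Delta$ and $\rho(t)=j\in J$. By \eqref{e:eval} and its analogue for columns, evaluation at $(t,t,t)$ is an eigenvector for the transposes of both $\Theta$ and $\Theta'$. This gives a linear factor of $F$ vanishing at $(0:1:b^m\lambda^{-j})$. If $\C$ is not a line then it cannot also contain this point, since $F(0,u_2,u_3)$ is squarefree. This proves (ii).
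\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

By Lemma~\ref{l:order}, part (i) of Lemma~\ref{l:classes} gives $\rho(x)\in J$ for every ordinary row $x$, unless some row has count $m$ and another has count $0$. In that exceptional situation every column and symbol has a strictly red triple, so the exception cannot arise for columns or symbols, in either colour. After conjugating, we may assume that it arises neither for rows nor for columns.

Thus the ordinary rows have counts $v_1<\dots<v_k$, each occurring $c$ times, and these counts lie in $J$ whenever $n<m$. Swapping colours replaces the count $v$ of an ordinary line by $m-v$, and the count $v$ of a diagonal line by $m-1-v$.

\medskip\noindent\emph{Case 1: $k=1$.}
Choose the colours so that $v=v_1\leq m/2$. If $\delta\geq2$ then $m$ is odd and every row has count at most $(m-1)/2$, contradicting Lemma~\ref{l:half}. So $\delta\leq1$, $c\geq3$ and $n\leq v+\delta<m$.

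Three parallel lines cannot all have counts in $\{0,m\}$. So the ordinary columns have a common count $v'$ and the ordinary symbols have a common count $v''$, with $G'_{v'},G''_{v''}\in W$. Comparing degrees gives $v,v',v''\in\{n-1,n\}$. The polynomials $G_v$, $G'_{v'}$ and $G''_{v''}$ are proportional. Indeed, either $\dim W=1$, or $\dim W=2$ and each of them spans the subspace vanishing at the diagonal triple. Put $V=G_v$. The analogue of \eqref{e:cong} for symbols is
\[
V^{xz}P_Y(y)\equiv\Bigl(\frac{b-1}{b}\Bigr)^m\Bigl(\frac\lambda\mu\Bigr)^{v''}V^{yz}P_X(x)\pmod{P_Z(z)}.
\]
We substitute this into \eqref{e:identity}. Since $P_Z(z)$ does not divide $V^{yz}P_X(x)$, we obtain
\[
\lambda^{v''-v}\mu^{v'-v''}=(-1)^{m+1}.
\]
By Lemma~\ref{l:order}, $v=v'=v''$ and $m$ is odd. Now $v<m/2$, so Lemma~\ref{l:half} gives $n=v+1$. Hence $\delta=1$ and all three diagonal lines have count greater than $v$. Translate the diagonal triple to the origin. Then $xyz$ divides $V$, and so divides each term of \eqref{e:identity}. Cancel it, take leading forms, and apply Lemma~\ref{l:wronski} with $M=m-1$ and $N=v-1$. This gives $2v\geq m$, a contradiction.

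\medskip
From now on $k\geq2$, and we choose the colours so that $n<m$. By Lemma~\ref{l:classes}(ii) no diagonal row has count $v_i$. So by \eqref{e:eval} the non-zero polynomial $G_{v_1}(t,t)$ has at least $m-c$ roots, and $n\geq m-c$.

Let $d_i$ be the number of diagonal rows with count $v_i-1$. Let $n_i$ be $m-v_i$ plus the number of rows with more than $m-v_i$ strictly blue triples. Then
\[
n+n_i=2m-c-d_i.
\]
If $n_i<m$ then $n_i$ is the degree of the blue analogue of $G_{m-v_i}$, so it bounds the blue analogue of $n$. If $d_i>0$ then $n_i<m$, and Lemma~\ref{l:classes}(ii) for blue gives a contradiction. Therefore
\begin{equation}\label{e:gap}
\text{no diagonal row has count $v_i$ or $v_i-1$.}
\end{equation}
This statement is unaffected by swapping colours. As $n+n_i=2m-c$, we may choose the colours so that
\begin{equation}\label{e:n}
m-c\leq n\leq m-c/2.
\end{equation}
Let $W_0$ be the subspace of $W$ vanishing at all diagonal triples of $S$. By \eqref{e:eval}, it is spanned by those $G_j\in W$ for which $j$ is not the count of a diagonal row, namely $G_{v_1},\dots,G_{v_k}$. It is spanned in the same way by subsets of the column basis and of the symbol basis.

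\medskip\noindent\emph{Case 2: $k\geq2$ and $c\geq2$.}
Suppose that $j<j'$ index two members of one of these three bases of $W_0$. Both have degree $n$, so $j'-j$ is the number of lines of the relevant kind with count in $(j,j']$. This is at least $c\geq2$. By \eqref{e:restrict}, along any line of $S$, at most one member of the corresponding basis fails to vanish to second order where that line meets the diagonal. Hence the Wronskian of any two elements of $W_0$, taken along that line, vanishes at that point.

Let $V_1$ and $V_2$ be the quotients of $G_{v_1}$ and $G_{v_2}$ by $\prod_{\rho(x')>v_2}(x-x')$. Both have degree $v_2$. Let $\partial_X$, $\partial_Y$ and $\partial_Z$ be derivatives on the red plane in the directions of rows, columns and symbols. For $I\in\{X,Y,Z\}$ put
\[
A_I(t)=(V_1\,\partial_IV_2-V_2\,\partial_IV_1)(t,t,t).
\]
The removed factor vanishes on the diagonal only at rows of count greater than $v_2$. So $Q_Y\mid A_Y$ and $Q_Z\mid A_Z$, and if $k=2$ then also $Q_X\mid A_X$.

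There are $m-n+v_2-2c$ diagonal rows $t$ with count at most $v_2$. For each of them, \eqref{e:restrict} and \eqref{e:gap} show that both $V_1$ and $V_2$ vanish to second order along the row at $(t,t,t)$. So they vanish there with linearly dependent gradients, and $t$ is a double root of every $A_I$. Removing these double roots leaves polynomials $B_I$ with
\[
\deg B_I\leq 2v_2-1-2(m-n+v_2-2c)\leq3c-1,
\]
by \eqref{e:n}. If $k\geq3$ then $\deg Q_I\geq3c$, so $B_Y=B_Z=0$.

If $k=2$ then $B_I=C_IQ_I$ with $\deg C_I<c$. Scale the derivatives to have sum zero, so that $\sum_IC_IQ_I=0$. The elements $1,t,\dots,t^{c-1}$ are linearly independent over the function field of $\C$, which contains the ratios of the $Q_I$. So for each $i$, the coefficients of $t^i$ in the $C_I$ give a linear relation among the $Q_I$. Since $\C$ is not a line, every $C_I$ is zero.

In both situations $A_Y=A_Z=0$. The derivative along the diagonal is a linear combination of $\partial_Y$ and $\partial_Z$, so $V_1(t,t)$ and $V_2(t,t)$ have zero Wronskian. Their degrees are less than $p$, so they are proportional. This contradicts \eqref{e:eval}.

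\medskip\noindent\emph{Case 3: $k\geq2$ and $c=1$.}
By \eqref{e:n}, $n=m-1$. If $v_i>0$ then $\deg G_{v_i-1}=\deg G_{v_i}$, because exactly one row has count $v_i$. So some row has count $v_i-1$, and it is ordinary by \eqref{e:gap}. Hence the ordinary rows have counts $0,\dots,k-1$ and the diagonal rows have larger counts. The same holds for columns, so $y-t$ divides every element of $W_0$ for each $t\in\Delta$. But $G_0\in W_0$ is a polynomial in $x$ alone. Thus $\delta=0$ and $\dim W=m$. By Lemma~\ref{l:basis}, the lines of each kind have counts $0,\dots,m-1$.

Let $x_i$, $y_i$ and $z_i$ be the lines with count $i$. For a uniformly random triple $(x_i,y_j,z_l)$ of $S$, the indices are pairwise independent, so $i+j+l$ has variance $(m^2-1)/4$. The triple is red with probability $(m-1)/(2m)$. The conditional mean of $i+j+l$ is $3\sum i^2/\sum i=2m-1$ for red triples, and $3\sum i(m-i)/\sum(m-i)=m-1$ for blue triples. These two means already account for all of the variance. Hence the red triples are exactly those with $i+j+l=2m-1$, and the blue triples are exactly those with $i+j+l=m-1$.

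The blue triples with indices $(1,2,m-4)$ and $(2,1,m-4)$ give
\[
(1-b)(x_2-x_1)=b(y_2-y_1).
\]
The red triples with indices $(1,m-1,m-1)$, $(2,m-1,m-2)$, $(m-1,1,m-1)$ and $(m-1,2,m-2)$ give
\[
(1-a)(x_2-x_1)=z_{m-2}-z_{m-1}=a(y_2-y_1).
\]
So $a=b$. This contradiction proves Theorem~\ref{t:main}.\qed

\section{Subsquares of order three}\label{s:three}

In this section and the next we use \emph{normalised coordinates}, replacing each triple $(x,y,z)$ by $((1-a)x,ay,-z)$. The red and blue planes become
\[
x+y+z=0\qquad\text{and}\qquad\alpha x+\beta y+\gamma z=0,
\]
where $(\alpha:\beta:\gamma)=(\mu:\lambda:1)$. Conjugation permutes these three distinct coefficients, and swapping colours inverts them. Condition \eqref{e:special} says that two of them have sum zero. The equation $b(2a-1)=a(2-a)$ says that $\alpha+\beta+\gamma=0$.

\begin{proof}[Proof of Theorem~\ref{t:three}]
Let $S$ be a subsquare of order three. We may assume that at least five of its triples are red. We claim that two of its three transversals are red.

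The rows, columns, symbols and transversals of $S$ form an affine plane of order three, in which any five points include three collinear ones. Suppose that exactly one transversal is red. The sum of $x+y+z$ over a transversal is the same for all three, so neither of the others has exactly two red triples. They therefore have one each, and the line through these two triples is red. So in proving the claim we may assume, after conjugating, that some row $x_0$ is red.

Represent a triple $(x,y,-x_0-y')$ with $x\neq x_0$ by an arc $y\to y'$. The arc is red when $y'-y=x-x_0$, and $\gamma y'-\beta y$ is constant on the blue arcs of a row. The two rows other than $x_0$ form opposite directed triangles. We show that some column or symbol is red.
\begin{itemize}
\item Suppose that $y_0\to y_1\to y_2$ are red. Then $y_1-y_0=y_2-y_1$. The reversed arcs are not both blue, as $\beta\neq\gamma$, so both are red. Thus column $y_1$ is red.
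\item Otherwise each triangle has exactly one red arc. If these share neither a column nor a symbol then they are $y_0\to y_1$ and $y_1\to y_0$. The blue arcs then give $\gamma(y_2-y_0)=\beta(y_1-y_2)$ and $\gamma(y_2-y_1)=\beta(y_0-y_2)$, which force $\beta=\gamma$.
\end{itemize}
So we may assume that a row and a column are red. Measure coordinates from their common triple. Then $X=Y=-Z=\{0,u,v\}$, and $S$ contains $(u,v,0)$ and $(v,u,0)$. These are not both blue, so $v=-u$. The six permutations of $(0,u,-u)$ now prove the claim.

Label the third transversal $(x_i,y_i,z_i)$ for $i\in\{0,1,2\}$. The triples $(x_i,y_j,z_l)$ with distinct indices are red, so $x_i-x_j=y_i-y_j=z_i-z_j$. As $p\neq3$, at least two triples of the third transversal are not red. Their difference gives $\alpha+\beta+\gamma=0$, and then all three are blue. The mean of the nine triples lies on both planes, so an automorphism translates it to the origin. Now $x_i=y_i=z_i=a(1-a)u_i$, where $u_0+u_1+u_2=0$. In the original coordinates, column $j$ minus row $i$ equals $\ell_{ij}=(1-a)u_j-au_i$, which gives (ii). Conversely, (i) and (ii) ensure that these nine triples belong to $\L[a,b]$.

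Now assume (i), which forces $a\notin\{-1,1/2,2\}$. Regard the $\ell_{ij}$ as linear forms on $u_0+u_1+u_2=0$. Then $\ell_{ii}=(1-2a)u_i$. For $i\neq j$, the form $\ell_{ij}$ vanishes where $(u_i:u_j:u_l)=(1-a:a:-1)$, and these coordinates are distinct and non-zero. So two of the nine forms can be proportional only if both have $i\neq j$ and they differ by a cyclic permutation of the variables. Their ratio is then a cube root of unity, hence a square, so they impose the same condition. Fix $u_0$ with $\ell_{00}\in\N_q$. If $q\geq2^{20}=8^24^7$, Lemma~\ref{l:weil} gives a value of $u_1$ for which all the forms are non-zero and have the required characters. The $u_i$ are distinct because $\ell_{ij}\neq\ell_{ii}$.
\end{proof}

\section{$N_\infty$ quadratic Latin squares}\label{s:large}

We keep the normalised coordinates, and assume that $\F_p(a,b)=\F_q$ until Theorem~\ref{t:large} is proved. For a non-zero proper additive subgroup $H$, the set $K_H=\{s:sH\subseteq H\}$ is a proper subfield. So it contains at most one of $\alpha/\beta$, $\beta/\gamma$ and $\gamma/\alpha$.

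If a subsquare is entirely red then $|X+Y|=|X|=|Y|$, so $X$, $Y$ and $Z$ are cosets of one subgroup. We need a converse.

\begin{lem}\label{l:cosets}
If the sets $X,Y,Z$ of a proper subsquare are cosets of a subgroup $H$, and $X+Y+Z=H$, then the subsquare is entirely red.
\end{lem}
\begin{proof}
Suppose that one of its triples has sum $e=x+y+z\neq0$. The subsquare contains a triple $(x,y',z-e)$ with $y'\neq y$. Both triples are blue, so the sum of the second is $y'-y=(\gamma/\beta)e$. Similarly, some triple has sum $(\gamma/\alpha)e$. All such sums lie in $H$. Iterating gives $e\F_q\subseteq H$, a contradiction.
\end{proof}

We use two standard results~\cite[Chapter 2]{TV}. The Balog--Szemer\'edi--Gowers theorem states that if $A,B,C$ have size at most $m$, and $x+y+z=0$ has at least $\epsilon m^2$ solutions in $A\times B\times C$, then there are $A'\subseteq A$ and $B'\subseteq B$ of size $\Omega_\epsilon(m)$ with $|A'+B'|=O_\epsilon(m)$. For the second result, call a set $A$ a \emph{piece} if $|A|=\Omega(m)$ and $|A+A|=O(m)$, and call pieces $A,B$ \emph{equivalent} if $|A+B|=O(m)$. Ruzsa's sumset inequalities show that this is an equivalence relation. They also show that if $|A|,|B|=\Omega(m)$ and $|A+B|=O(m)$, then $A$, $B$, $A\pm B$ and all their subsets of size $\Omega(m)$ are equivalent pieces.

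\begin{proof}[Proof of Theorem~\ref{t:large}]
Suppose that there is a sequence of counterexamples $S$ with $p\to\infty$, each minimal under inclusion. By Theorem~\ref{t:main}, their orders $m$ tend to infinity. Sets and scalars below are sequences. Limits and asymptotic notation are taken along a fixed non-principal ultrafilter. Non-zero scalars act on the equivalence classes of pieces.

\medskip\noindent\emph{Step 1: a dichotomy.}
Any $\epsilon m$ rows contain at least $\epsilon m^2/2$ triples of one colour, and hence contain a piece of size $\Omega_\epsilon(m)$. Choosing greedily, we obtain countably many disjoint pieces in $X$ whose limiting densities sum to $1$. Do the same in $Y$ and $Z$. A random triple of $S$ has a limiting distribution on its three pieces and its colour, diagonal triples being negligible. Let $\xi$, $\upsilon$ and $\zeta$ be the classes of the three pieces. They are pairwise independent. Almost surely, $\xi=\upsilon=\zeta$ on red outcomes and $\alpha\xi=\beta\upsilon=\gamma\zeta$ on blue outcomes.

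Suppose that none of $\xi,\upsilon,\zeta$ is constant. Given $\upsilon$, the colour determines $\xi$. So $\xi$ takes exactly two values, these include every value of $\upsilon$, and $\xi\neq\upsilon$ on blue outcomes, which do occur. By symmetry, all three variables take the same two values and are pairwise distinct on blue outcomes, which is impossible. If instead $\xi$ is non-constant and $\upsilon$ is constant, then $\xi$ determines the colour. So, after conjugating, one of the following holds:
\begin{enumerate}[(A)]
\item both colours occur, and $\xi=\upsilon=\zeta$ is constant;
\item the colour is determined by $\xi$.
\end{enumerate}

\noindent\emph{Step 2: case (A) is impossible.}
Here $\lambda$ and $\mu$ fix $\xi$. If distinct scalars $s,s'$ fix $\xi$ then so does $s-s'$, since $(s-s')A\subseteq sA-s'A$. So $a$ and $1-a$ fix $\xi$. Hence the original row and column sets $X_0=X/(1-a)$ and $Y_0=Y/a$ contain equivalent pieces. By the Cauchy--Schwarz inequality,
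\[
\sum_t|X_0\cap(X_0+t)|\,|Y_0\cap(Y_0+t)|=\Omega(m^3).
\]
Each factor has sum $m^2$ over $t$. So for $\Omega(m)$ values of $t$, the intersection of $S$ with its translate by $t$ is a subsquare of order $\Omega(m)$. Either all these translations preserve $S$, or minimality shows that one of the intersections satisfies (ii) or (iii). In both cases $Y$ contains a coset of a subgroup $H$ of size $\Omega(m)$. This coset meets one of our pieces in $\Omega(m)$ elements, so $H$ has class $\xi$. Thus $H$ has bounded index in $H+\lambda H$ and in $H+\mu H$. As $p\to\infty$, we get $\lambda H=\mu H=H$. So $H=\F_q$, a contradiction.

\medskip\noindent\emph{Step 3: a subgroup in case (B).}
For some $\epsilon=o(1)$ there are disjoint sets $X_1,X_2$, covering all but $o(m)$ rows, such that each row in $X_1$ has at most $\epsilon m$ non-red triples and each row in $X_2$ has at most $\epsilon m$ non-blue triples. We may assume that $|X_1|\geq|X_2|$.

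The function $\|t\|=|(Y+t)\setminus Y|/m$ is subadditive, and is at most $2\epsilon$ on $E=X_1-X_1$. Since $\sum_t(1-\|t\|)=m$, the $19$-fold sumset $19E$ has at most $2m$ elements. Let $H$ be the group generated by $E$. If some element had word length $18$ with respect to $E$, then $19E$ would contain seven disjoint translates of $E$, contradicting $|E|\geq m/3$. So $H=17E$, and $\|t\|=o(1)$ uniformly on $H$.

Averaging over $t\in H$ gives $\sum_C|C\cap Y||C\setminus Y|/|H|=o(m)$, where $C$ runs over the cosets of $H$. So $Y$ differs in $o(m)$ elements from a union $Y^*$ of cosets. Using a row of $X_1$, the same holds for $Z$ and a union $Z^*$ of equally many cosets. The set $X_1$ lies in one coset $X_1^*$, so $|H|\geq m/2-o(m)$, and $Y^*$ consists of one or two cosets. Also $H\neq\F_q$, because $m\leq q/2$.

\medskip\noindent\emph{Step 4: $|X_2|=o(m)$.}
Now $X$, $Y$ and $Z$ each differ in $o(m)$ elements from a single coset, and the three cosets have sum $H$. Shift the coordinates, preserving the red plane, so that all three cosets are $H$. This changes the blue equation only by a constant. After conjugating, $\alpha/\beta,\alpha/\gamma\notin K_H$. Note that an injective affine map sending more than half of $H$ into $H$ has its slope in $K_H$.

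A column outside $H$ would have $m-o(m)$ blue triples with $x,z\in H$, giving $\alpha/\gamma\in K_H$. So $Y\subseteq H$. Likewise $Z\subseteq H$, and $X\subseteq H$ unless $\beta/\gamma\in K_H$.

Suppose that $x_0\in H\setminus X$. The $m-o(m)$ triples with $y+z=-x_0$ are blue and have distinct rows, so $(\beta-\gamma)/\alpha\in K_H$. This forces $\beta/\gamma\notin K_H$, so $X\subsetneq H$. Then $Y$ and $Z$ are also proper subsets of $H$, and the same argument puts $(\gamma-\alpha)/\beta$ and $(\alpha-\beta)/\gamma$ in $K_H$. Up to a scalar there is at most one non-zero relation $c_1\alpha+c_2\beta+c_3\gamma=0$ over $K_H$. We have shown that there is one, and that $c_2=-c_3$, $c_3=-c_1$ and $c_1=-c_2$. This is impossible in odd characteristic.

So $H\subseteq X$, and hence $X=Y=Z=H$. By Lemma~\ref{l:cosets}, $S$ satisfies (ii), a contradiction.

\medskip\noindent\emph{Step 5: $|X_2|=\Omega(m)$.}
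Let $f_x(y)=-x-y$ and $g_x(y)=-(\alpha x+\beta y)/\gamma$. Cosets of distinct subgroups of order $|H|$ share at most $|H|/p=o(m)$ elements. So $\beta/\gamma\in K_H$, and $g_{x'}(Y^*)=Z^*$ for every $x'\in X_2$. Any translation preserving $Z^*$ lies in $H$. Hence $X_2$ lies in one coset $X_2^*$ of $H'=(\gamma/\alpha)H$, and $H'\neq H$.

Suppose that the maps $f_x$ for $x\in X_1$ and $g_{x'}$ for $x'\in X_2$ send some coset in $Y^*$ to the same coset. Since $1-\beta/\gamma$ is a non-zero element of $K_H$, each pair $(x,x')$ gives a $y\in Y^*$ with $f_x(y)=g_{x'}(y)=z$. One of $(x,y,z)$ and $(x',y,z)$ is missing from $S$, and it determines the pair. But only $o(m^2)$ triples of these forms are missing from $S$, a contradiction.

So $Y^*=Y_1\cup Y_2$ and $Z^*=Z_1\cup Z_2$, where $f_x(Y_i)=Z_i$ and $g_{x'}(Y_i)=Z_{3-i}$. For $e\in Y_1-Y_2$ this gives $(1+\beta/\gamma)e\in H$. As $e\notin H$, we have $\beta+\gamma=0$, so \eqref{e:special} holds. Also $|H|=m/2+o(m)$, so each $X_i$ contains all but $o(m)$ elements of $X_i^*$.

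A column outside $Y^*$ would have $m/2-o(m)$ blue triples with $x\in X_1^*$ and $z\in Z^*$. Their rows would lie in two cosets of $H'$, which is impossible. So $Y\subseteq Y^*$, and similarly $Z\subseteq Z^*$. The rows of all blue triples now lie in four cosets of $H'$. Hence all but $o(m)$ elements of $X_1^*$ are entirely red rows. Their differences generate $H$ and preserve $Y$ and $Z$, so $Y=Y^*$, $Z=Z^*$ and $m=2|H|$. By symmetry, all but $o(m)$ elements of $X_2^*$ are entirely blue rows.

Fix any row $x$. Its strictly blue triples with $(y,z)\in Y_1\times Z_1$ give distinct elements $-y-z$ of $X_1^*$, none of which is an entirely red row. So there are $o(m)$ such triples. Symmetrically, the row has $o(m)$ strictly red triples with $(y,z)\in Y_1\times Z_2$. It must therefore have a red triple of the first kind or a blue triple of the second, so $x\in X_1^*\cup X_2^*$. By counting, $X$ is the disjoint union of $X_1^*$ and $X_2^*$.

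No element of $X_1^*\times Y_i\times Z_{3-i}$ is red or blue. So $S$ splits into the four subsquares on $(X_1^*,Y_i,Z_i)$ and $(X_2^*,Y_i,Z_{3-i})$. They are monochromatic by Lemma~\ref{l:cosets} and its blue analogue. Thus $S$ satisfies (iii), a final contradiction.
\end{proof}

For the rest of the paper we return to the original coordinates, and put
\[
M=\{x\in\F_q:x+\F_p\text{ is pure}\}.
\]

\begin{proof}[Proof of Theorem~\ref{t:ninf}]
The red subsquares of order $p$ are given by rows $x+ta\F_p$ and columns $y+t(1-a)\F_p$, where $t\neq0$ and $y-x+t(\F_p+a\F_p)$ avoids $\N_q$. Blue subsquares are described similarly. We may choose the character of $t$, so (iv) holds exactly when there is a monochromatic subsquare of order $p$. Such a subsquare is proper, and every monochromatic subsquare of order greater than one contains one. Condition (iii) gives a proper subsquare on $\F_p(a,b)$.

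The characterisation now follows from~\cite[Theorem 1.1]{A1} and Theorems~\ref{t:main}--\ref{t:large} when $q$ is prime or $p\geq\max(p_0,5)$. By Lemma~\ref{l:weil}, (iv) always holds if $q\geq p^44^{p^2}$. This covers all but finitely many of the remaining $q$.

For the enumeration, $O(q)$ pairs satisfy (ii), (iii) or $a=b$. By the count of $N_2$ squares in~\cite[\S4]{A1}, it remains to bound the number satisfying (iv). We may assume that $p<q\leq4^p$. Lemma~\ref{l:weil} with $k=\lceil\log_4q\rceil$ gives $|M|=O(q^{1/2}\log q)$. If $a\notin\F_p$ and a coset of $\F_p+a\F_p$ is pure, then $a$ has at least $p^2$ representations as a difference of elements of $M$. So (iv) holds for at most $2q(p+|M|^2/p^2)$ pairs, as required.
\end{proof}

\section{Row cycles of length $p$}\label{s:cycles}

The cycles constructed in~\cite[\S5]{A1} use cells of only one colour. We show that certain squares $\L[a,-a]$ can have no other cycles of length $p$.

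\begin{lem}\label{l:walk}
Let $d$ be even, $a\notin\F_p$ and $a^2-1\in\R_q$. If $\L[a,-a]$ has a row cycle of length $p$, then $1/(1-a)$ or $1/(1+a)$ lies in $M-M$.
\end{lem}
\begin{proof}
By~\cite[Lemma 3.1]{A1}, every $r_{i,j}$ has the cycle structure of $r_{0,1}$ in $\L[a,-a]$ or in $\L[-a,a]$. So we may assume that the cycle belongs to $r_{0,1}$. Note that $\F_p^*\subseteq\R_q$. With $\sigma(x)=\eta(ax)x$ we have $r_{0,1}(x)=\sigma(\sigma(x)-a)+1$.

The cycle gives a sequence of period $2p$ with $w_{i+1}=s_iw_i+e_i$. Here $e_i=-a$ for even $i$ and $e_i=1$ for odd $i$. The sign $s_i$ is $\eta(aw_i)$ if $w_i\neq0$, and may be chosen freely otherwise. Put $S_i=s_0\cdots s_i$, $u_0=w_0$ and $u_{i+1}=S_iw_{i+1}$. Then $u_{i+1}=u_i+S_ie_i$ and $u_{2p}=S_{2p-1}u_0$.

Suppose that we can choose the signs so that $S_{2p-1}=1$. As $a\notin\F_p$, the sums of $S_i$ over even and over odd $i<2p$ are both divisible by $p$. Each is a sum of $p$ signs, so its terms are equal. It follows that all $s_i$ have a common value $s$. Then the elements $w_{2i}$ and $sw_{2i+1}$ form pure sets $w_0+(1-sa)\F_p$ and $w_0-1+(1-sa)\F_p$. So $1/(1-sa)\in M-M$.

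Otherwise no $w_i$ is zero, and $u_{i+2p}=-u_i$ for all $i$. Hence every $u_i$ lies in $\F_p+a\F_p$. Let $\epsilon=\eta(a(1-a))=\eta(a(1+a))$, and let $h$ be the $\F_p$-linear functional on this space with $h(1)=1$ and $h(a)=\epsilon$. The sequence $h(u_i)$ lifts to a walk on the integers with steps $\pm1$. The steps before and after time $i$ have product $-\epsilon s_i$. If $h(u_i)=0$ then $w_i\in(1-\epsilon a)\F_p^*$, so $s_i=\epsilon$ and the walk reverses. We may therefore assume that the walk stays in $[0,p]$. From a position $j$ with $0<j<p$, it must reach $p-j$ after $2p$ steps. This is impossible by parity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cycles}]
The first claim uses the construction of~\cite[\S5]{A1}. Given rows $i\neq j$, let $s=(1-a)(j-i)/a$. By Lemma~\ref{l:weil} with $k\leq2p$, there is a $y$ such that $y-i+s\F_p$ and $y-j+s\F_p$ lie in $\R_q$. The columns $y+s\F_p$ then carry a cycle of $r_{i,j}$ of length $p$.

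For the second claim we average over $d$, using the positivity argument of Drinfeld and Vl\u{a}du\c{t}~\cite{DV}. Write $M_k$ for $M$ when $q=p^{2k}$. For $T\subseteq\F_p$ of even size let $g_T(x)=\prod_{j\in T}(x+j)$. The sum $\sum_T\eta(g_T(x))$ is always non-negative, and equals $2^{p-1}$ for $x\in M_k\setminus\F_p$. For non-empty $T$, Weil's theorem for the curve $y^2=g_T(x)$ gives $|T|-2$ real numbers $\theta_{T,i}$ such that, for all $k\geq1$,
\[
\sum_{x\in\F_{p^{2k}}}\eta(g_T(x))=-1-p^k\sum_i\cos(k\theta_{T,i}).
\]
Hence
\[
|M_k|p^{-k}\leq p^{1-k}+2^{1-p}p^k-2^{1-p}\sum_{T,i}\cos(k\theta_{T,i}).
\]
Let $N=\lfloor p\log2/\log p\rfloor$ and $\omega_k=1-k/(N+1)$. Positivity of the Fej\'er kernel gives $\sum_{k=1}^N\omega_k\cos(k\theta)\geq-1/2$. So, for $p\geq7$,
\[
\sum_{k=1}^N\omega_k|M_k|p^{-k}\leq\frac32+3+\frac{p-2}{2}\leq p.
\]
If $|M_k|>p^{k+1/2}/3$ for each of the last $L$ values of $k$, then $L^2\leq6(N+1)p^{1/2}$. Thus $|M_k|\leq p^{k+1/2}/3$ for some $k\geq N-O(p^{3/4})$.

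Take $d=2k$. Since $M$ is a union of cosets of $\F_p$, we have $|M-M|\leq|M|^2/p\leq q/9$. There are $(q-3)/2$ elements $a$ with $a^2-1\in\R_q$. At most $p+2q/9$ of them lie in $\F_p$ or satisfy the conclusion of Lemma~\ref{l:walk}. For large $p$ some $a$ remains, and $\L[a,-a]$ is the required square.
\end{proof}

\section{Conclusion}\label{s:conc}

We have determined the orders of the subsquares of every quadratic Latin square of prime order. Our proof of Theorem~\ref{t:large} does not supply a value for $p_0$, so Theorem~\ref{t:ninf} leaves a finite but unspecified set of non-prime orders untreated. It would be interesting to know whether the method of \S\ref{s:small} can be adapted to small characteristic and close this gap.

Theorem~\ref{t:cycles} places the least threshold for row cycles of length exactly $p$ between $(\log4-o(1))p/\log p$ and $(\log16+o(1))p/\log p$. We have not determined the constant. Our lower bound also says nothing about the threshold for row cycles of length at most $p$, since the squares $\L[a,-a]$ contain intercalates.

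\end{document}
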